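\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Theorem \ref{main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\nb}{\bar{\mathbf{n}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Triple Shifted Sums and Horocycle Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
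\tableofcontents

\chapter{Introduction}

\section{Shifted Sums and Horocycles}

When a moment of an automorphic $L$-function is opened up, the terms off the
diagonal are correlations of Fourier coefficients at shifted arguments.
Cancellation in these correlations lies behind many subconvexity bounds. For two
holomorphic cusp forms, Selberg \cite{Sel} showed how to detect it by expanding a
Poincar\'e series spectrally, and his method was developed by Good \cite{Good}
and by Hoffstein and Hulse \cite{HH}, among others. In his thesis \cite{Hul},
Hulse nested two such expansions to obtain an asymptotic formula for a sum
involving three cusp forms. Triple correlations of other shapes have since been
bounded by Lin \cite{Lin} and by Hulse, Kuan, Lowry-Duda and Walker \cite{HKLW}.

A shifted sum is also an integral over a long closed horocycle, and such
horocycles equidistribute, as Sarnak \cite{Sar} proved. Venkatesh \cite{Ven}
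bounded integrals of this kind by averaging along the horocycle flow and
appealing to mixing. Blomer and Harcos \cite{BH}, following Motohashi, built
arbitrary smooth weights into them by working on $SL_2(\R)$ instead of the upper
half-plane. We use both of these ideas to give a short proof of the main theorem
of \cite{Hul}. The only earlier proof known to us is the original one.

\section{The Triple Sums}

Let $f_1,f_2,f_3$ be holomorphic cusp forms of even weight $k>0$ for
$\Gamma=SL_2(\Z)$. With $e(z)=e^{2\pi iz}$, write
\[
f_i(z)=\sum_{m\ge1}a_i(m)e(mz),\qquad a_i(m)=A_i(m)m^{\frac{k-1}{2}}.
\]
Terms in which a coefficient has nonpositive index are omitted from all sums.
The sums in question are
\begin{align}
S^\pm(X)&:=\sum_{m,h,n\ge1}
\frac{A_1(m-h)\ol{A_2(m)}A_3(h\pm n)(1-\frac hm)^{\frac k2}(1\pm\frac nh)^{\frac k2}}
{\sqrt{(m-h)\,m\,(h\pm n)}}\,e^{-\frac{m+h+n}{X}}\notag\\
&\phantom{:}=\sum_{m,h,n\ge1}
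\frac{a_1(m-h)\ol{a_2(m)}a_3(h\pm n)}{m^kh^{k/2}}\,e^{-\frac{m+h+n}{X}},
\label{Sdef}
\end{align}
and the associated Dirichlet series, convergent when all $\re s_i$ are large, are
\begin{equation}\label{Tdef}
T^\pm(s_1,s_2,s_3):=\sum_{m,h,n\ge1}
\frac{a_1(m-h)\ol{a_2(m)}a_3(h\pm n)}
{m^{s_1+\frac32k-1}\,h^{s_2}\,n^{s_3+\frac{k-1}2}}.
\end{equation}

\begin{mainthm}
For $X\ge2$,
\[
S^\pm(X)=T^\pm(1-\tfrac k2,\tfrac k2,\tfrac12-\tfrac k2)
+O_{f_1,f_2,f_3}\big(X^{-\frac12}(\log X)^3\big).
\]
\end{mainthm}

This contains Hulse's theorem, in which the error is
$O(X^{-\frac12+\varepsilon})$. As in \cite{Hul}, the constant is a value of the
analytic continuation of $T^\pm$, restricted first to the plane
$s_3=\frac12-\frac k2$. We construct as much of the continuation as this
requires in Proposition \ref{cont}.

The original proof continues $T^\pm$ to all of $\C^3$ and then shifts contours.
It uses truncated Poincar\'e series, uniform estimates for Whittaker and
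hypergeometric functions, Watson's triple product formula and Bochner's tube
theorem, with a parallel treatment of Eisenstein series. We need none of these.
Our only spectral input is the classical rate of mixing on
$\Gamma\backslash SL_2(\R)$, which expresses the absence of exceptional
eigenvalues for $\Gamma$.

The argument runs as follows. Put $r=h\pm n$. The part of \eqref{Sdef} with
$m\asymp M$ and $h\asymp H$ has a smooth weight, apart from a sharp cutoff at
$r=h$. We construct a function $\Phi$ on $\Gamma\backslash SL_2(\R)$ whose
Fourier series at height $1/H$ has the term $(m,h,r)$ at frequency $r-h$, so that
the cutoff selects one half of this series. Three facts then bound that half.
\begin{enumerate}
\item The function $\Phi$ has size about $(H/M)^{1/2}$, because it contains a
horocycle average (Proposition \ref{avg}).
\item It has mean zero, because the $f_i$ are holomorphic of equal weight
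(Lemma \ref{orth}).
\item For any function of mean zero, half of the Fourier series at height $1/H$
is smaller than the function by a factor of about $H^{-1/2}$. This follows by
applying $z\mapsto-1/z$ to a Hilbert transform (Proposition \ref{half}).
\end{enumerate}
So each dyadic part is $O(M^{-1/2}\log^2 2M)$. Summing this one estimate gives
both the continuation and the error term.

Proposition \ref{avg} is not new. It is a smooth form of equidistribution
theorems of Burger \cite{Bur} and Str\"ombergsson \cite{Str}. The proof we include
joins the $L^2$ computation of \cite[\S1.3]{Ven} to a differentiation identity
which appears, with the same use of Sobolev's inequality, in a recent paper of
Edwards \cite[Lemma 3.4]{Edw}. Lemma \ref{orth} is a known property of the
holomorphic discrete series (see \cite{Rep}), which we also prove directly. The
last step of Proposition \ref{half}, a Fourier expansion along a slowly rising
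curve, is akin to the treatment of shears by Kelmer and Kontorovich \cite{KK}.

\section{Further Questions}

Hulse also asks for the analogue of the theorem without the factors
$(1-\frac hm)^{k/2}$ and $(1\pm\frac nh)^{k/2}$, and for extensions to higher
level and unequal weights. We do not treat these here. At higher level the rate
in \eqref{mix} would depend on progress toward Selberg's eigenvalue conjecture.
For unequal weights $k_i$, the proof of Lemma \ref{orth} requires $k_2<k_1+k_3$,
and it would be interesting to know what happens outside that range.

\chapter{Averages Along Horocycles}

\section{Functions on $\Gamma\backslash G$}

In this chapter we prove two estimates for general smooth automorphic functions.
We first fix notation and recall two standard facts.

Let $G=SL_2(\R)$, let $\mu$ be the invariant probability measure on
$\Gamma\backslash G$, and let
\[
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
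Y=\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix},\qquad
L=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Put $\nn(x)=e^{xU}$, $\ba(y)=e^{(\log y)Y}$, $\nb(x)=e^{xL}$ and
$\bk(\theta)=e^{\theta(L-U)}$, so that $\ba(y)\nn(x)=\nn(xy)\ba(y)$. An element
$Z$ of the Lie algebra acts by $Z\Phi(g)=\frac{d}{dt}\Phi(ge^{tZ})|_{t=0}$. The
letter $D$ denotes a monomial in $U,Y,L$, and $|D|$ its degree.

The height of $g$ is
\[
\hgt(g):=\max_{\gamma\in\Gamma}\im(\gamma gi)
=\max_{0\ne(c,d)\in\Z^2}|(c,d)g|^{-2}\ \ge\ \tfrac{\sqrt3}{2}.
\]
Thus $\hgt(\nn(x)\ba(y))\ge y$ and $\hgt(\ba(y))\ge1/y$. Multiplying $g$ on the
right by $\nn(t)$ or $\nb(t)$ changes its height by a factor of at most
$(1+|t|)^2$.

Let $\mathcal A$ be the space of smooth functions on $\Gamma\backslash G$ for
which all the norms
\[
\|\Phi\|_d:=\max_{|D|\le d}\ \sup_g\ \hgt(g)\,|D\Phi(g)|
\]
are finite. By the invariance of $\mu$, every derivative $Z\Phi$ of such a
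function has mean zero. For a Schwartz function $\varphi$ on $\R$ we put
$|\varphi|_d:=\max_{j\le d}\sup_t(1+|t|)^d|\varphi^{(j)}(t)|$. Finally let
\[
\omega(y):=y^{1/2}(1+|\log y|),
\]
which satisfies $\omega(yy')\le\omega(y)\omega(y')$.

The first fact is Sobolev's inequality: for smooth $W$ on $\Gamma\backslash G$,
\begin{equation}\label{sob}
W(g)\ll\hgt(g)^{1/2}\max_{|D|\le2}\|DW\|_{L^2}.
\end{equation}
This is the three-dimensional Euclidean inequality applied to $g'\mapsto W(gg')$
on a fixed small neighborhood of the identity, where the map
$g'\mapsto\Gamma gg'$ is at most $O(\hgt(g))$-to-one.

The second is the rate of mixing of the horocycle flow: for $V\in\mathcal A$,
\begin{equation}\label{mix}
\int V(g\nn(t))\ol{V(g)}\,d\mu(g)=\Big|\int V\,d\mu\Big|^2
+O\Big(\|V\|_1^2\,\frac{\log(2+|t|)}{1+|t|}\Big).
\end{equation}
We recall where this comes from. The Laplacian of the modular surface has no
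spectrum in $(0,\frac14)$ \cite[Chapter 11]{Iwa}, so the representation $\pi$ of
$G$ on the mean-zero functions in $L^2(\Gamma\backslash G)$ is tempered. In a
tempered representation, any two $SO(2)$-eigenvectors satisfy
$|\langle\pi(g)v,v'\rangle|\le\Xi(g)\|v\|\|v'\|$ \cite[Theorem 2]{CHH}. Here
$\Xi$ is Harish-Chandra's function, and
$\Xi(\nn(t))\ll\log(2+|t|)/(1+|t|)$. By Cauchy--Schwarz, the $L^2$ norms of the
$SO(2)$-components of $V-\int V\,d\mu$ have sum
$\ll\|V\|_{L^2}+\|(L-U)V\|_{L^2}\ll\|V\|_1$, and \eqref{mix} follows.

\section{The Average $W_{\varphi,V}$}

For $0<y\le4$, a Schwartz function $\varphi$ and $V\in\mathcal A$, let
\[
W_{\varphi,V}(g):=\int_\R\varphi(t)\,V(g\nn(t)\ba(y))\,dt.
\]

\begin{proposition}\label{avg}
Suppose that $\int\varphi\,dt=0$ or $\int V\,d\mu=0$. Then for $|D|\le d$,
\[
DW_{\varphi,V}(g)\ll_d|\varphi|_{2d+6}\,\|V\|_{d+3}\;\omega(y)\hgt(g)^{1/2}.
\]
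\end{proposition}

\begin{proof}
Expanding the square and using the invariance of $\mu$,
\[
\|W_{\varphi,V}\|_{L^2}^2=\iint\varphi(t+\tau)\ol{\varphi(t)}
\int V(g\nn(\tau/y))\ol{V(g)}\,d\mu(g)\,dt\,d\tau.
\]
By hypothesis the main term of \eqref{mix} contributes nothing, so
\begin{equation}\label{L2}
\|W_{\varphi,V}\|_{L^2}^2\ll|\varphi|_2^2\,\|V\|_1^2
\int_\R\frac{y\log(2+|\tau|/y)}{(y+|\tau|)(1+|\tau|)^2}\,d\tau
\ll|\varphi|_2^2\,\|V\|_1^2\;\omega(y)^2.
\end{equation}

Now let $Z\in\{U,Y,L\}$ and write $\nn(-t)Z\nn(t)=p_1(t)U+p_2(t)Y+p_3(t)L$, where
the $p_j$ are polynomials of degree at most two. The map
$Z'\mapsto\ba(y)^{-1}Z'\ba(y)$ multiplies $U,Y,L$ by $y^{-1},1,y$ respectively,
and
\[
y^{-1}(UV)(g\nn(t)\ba(y))=\frac{d}{dt}V(g\nn(t)\ba(y)).
\]
One integration by parts therefore gives
\[
ZW_{\varphi,V}=-W_{(p_1\varphi)',V}+W_{p_2\varphi,YV}+y\,W_{p_3\varphi,LV}.
\]
Each of the three pairs on the right again satisfies the hypothesis. Iterating
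up to $d+2$ times and applying \eqref{L2}, we find that every derivative of
$W_{\varphi,V}$ of order at most $d+2$ has $L^2$ norm
$\ll_d|\varphi|_{2d+6}\|V\|_{d+3}\,\omega(y)$. Now apply \eqref{sob} to
$DW_{\varphi,V}$.
\end{proof}

Write the Fourier series of $\Phi\in\mathcal A$ at height $y$ as
\[
\Phi(\nn(x)\ba(y))=\sum_{n\in\Z}\Phi_n(y)e(nx).
\]

\begin{corollary}\label{coef}
If $\Phi\in\mathcal A$ has mean zero, then
$\Phi_n(y)\ll(1+|n|)^6\,\|\Phi\|_3\,\omega(y)$ for all $n\in\Z$ and $y>0$.
\end{corollary}

\begin{proof}
This is trivial for $y\ge1$. For $y<1$, fix $\varphi_0\in C_c^\infty(\R)$ whose
integer translates sum to $1$. Then $\Phi_n(y)=W_{\varphi,\Phi}(1)$ with
$\varphi(t)=\varphi_0(t)e(-nt)$, and we take $d=0$ above.
\end{proof}

\section{The One-Sided Fourier Series}

The Fourier series at height $y$ has about $1/y$ significant terms. We now show
that the sum of all those of negative index obeys the same bound as a single one.

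\begin{proposition}\label{half}
If $\Phi\in\mathcal A$ has mean zero and $0<y\le1$, then
\[
\sum_{n<0}\Phi_n(y)\ll\|\Phi\|_{11}\,\omega(y)
\qquad\text{and}\qquad
\sum_{n\le0}\Phi_n(y)\ll\|\Phi\|_{11}\,\omega(y).
\]
\end{proposition}

\begin{proof}
Normalize so that $\|\Phi\|_{11}=1$, and let $P(x)=\Phi(\nn(x)\ba(y))$. The full
sum is $\sum_n\Phi_n(y)=\Phi(\ba(y))\ll y$, and $\Phi_0(y)\ll\omega(y)$ by
Corollary \ref{coef}. So it suffices to bound $\sum_n\sgn(n)\Phi_n(y)$.

Fix a smooth even function $\chi$, supported in $[-1,1]$ and equal to $1$ near
$0$. We have $\int_\R\sin(2\pi nx)\,dx/x=\pi\sgn(n)$, and integrating the part
weighted by $1-\chi$ by parts shows that
$\pv\int\chi(x)e(nx)\,dx/x=\pi i\sgn(n)+O((1+|n|)^{-8})$. Hence, by Corollary
\ref{coef},
\begin{equation}\label{hilb}
\pi i\sum_n\sgn(n)\Phi_n(y)=\pv\int\chi(x)P(x)\,\frac{dx}x+O(\omega(y)).
\end{equation}

Next we invert. For $x\ne0$, multiplying out the matrices gives
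\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\nn(x)\ba(y)
=\pm\,\nn(-1/x)\,\ba(y/x^2)\,\nb(y/x),
\]
so $P(x)=\Phi(\nn(-1/x)\ba(y/x^2)\nb(y/x))$. We compare this with
\[
Q(x):=\Phi(\nn(-1/x)\ba(y/x^2)).
\]
If $y\le|x|\le1$, then
\[
P(x)-Q(x)=\int_0^{y/x}L\Phi\big(\nn(-1/x)\ba(y/x^2)\nb(\tau)\big)\,d\tau
\ll\frac y{|x|}\min\Big(1,\frac{x^2}y\Big).
\]
If $0<|x|\le y$, then $Q(x)\ll x^2/y\le|x|$ and
\[
P(x)-P(0)=\int_0^{x/y}U\Phi(\ba(y)\nn(\tau))\,d\tau\ll|x|,
\]
while the constant $P(0)$ contributes nothing to the principal value over
$[-y,y]$. Replacing $P$ by $Q$ in \eqref{hilb} therefore costs
$\ll\int_0^1\min(1,y/x^2)\,dx\ll y^{1/2}$.

Finally, put $t=-1/x$ and expand $\Phi$ in its Fourier series at height $yt^2$:
\begin{equation}\label{dual}
\int\chi(x)Q(x)\,\frac{dx}x
=-\sum_{n\in\Z}\ \int_{|t|\ge1}\frac{\chi(1/t)\,\Phi_n(yt^2)}{t}\,e(nt)\,dt.
\end{equation}
This converges absolutely, since $\Phi_0(v)\ll1/v$ and
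$\Phi_n(v)=(2\pi inv)^{-2}(U^2\Phi)_n(v)\ll(nv)^{-2}$ for $n\ne0$.
The term $n=0$ vanishes, because its integrand is odd.

For $n\ne0$ we integrate by parts eight times. We have
$t\frac d{dt}\Phi_n(yt^2)=2(Y\Phi)_n(yt^2)$, and each $Y^j\Phi$ is bounded, so
there are no boundary terms. Corollary \ref{coef}, applied to $Y^j\Phi$ for
$j\le8$, gives
\[
\frac{d^8}{dt^8}\,\frac{\chi(1/t)\,\Phi_n(yt^2)}{t}
\ll n^6|t|^{-9}\omega(yt^2)\ll n^6|t|^{-7}\omega(y).
\]
The $n$th term of \eqref{dual} is thus $O(n^{-2}\omega(y))$, and we sum over $n$.
\end{proof}

\chapter{The Dyadic Sums $B^\pm_{M,H}$}

\section{The Lifted Cusp Forms}

In this chapter we apply the preceding estimates to a product of three cusp
forms. From now on implied constants may depend on $f_1,f_2,f_3$.

Let $\tilde f_j(z_1,z_2)=z_2^{-k}f_j(z_1/z_2)$. This function is holomorphic and
homogeneous of degree $-k$ on the $G$-invariant set of column vectors with
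$\im(z_1\ol{z_2})>0$. Put $v=\binom i1$ and $F_j(g):=\tilde f_j(gv)$. Then $F_j$
is a function on $\Gamma\backslash G$, and since $\bk(\theta)v=e^{i\theta}v$,
\begin{equation}\label{lift}
F_j(\nn(x)\ba(y)\bk(\theta))
=e^{-ik\theta}y^{k/2}\sum_{m\ge1}a_j(m)e^{-2\pi my}e(mx).
\end{equation}
In these coordinates $U,Y,L$ are combinations of
$y\partial_x,y\partial_y,\partial_\theta$ whose coefficients are trigonometric
polynomials in $\theta$. So every $DF_j$ decays exponentially in the cusp, and in
particular is $O_D(\hgt^{-2})$. Conjugation by $\nn(t)$ on the Lie algebra has
entries of degree at most two in $t$, and therefore
\begin{equation}\label{decay}
D\big[g\mapsto F_j(g\nn(t))\big]\ll_D(1+|t|)^{2|D|+4}\hgt(g)^{-2}.
\end{equation}

\begin{lemma}\label{orth}
For all $g_1,g_2,g_3\in G$,
\[
\int F_1(gg_1)\ol{F_2(gg_2)}F_3(gg_3)\,d\mu(g)=0.
\]
\end{lemma}

\begin{proof}
By the invariance of $\mu$ we may take $g_2=1$. For $j=1,3$ write
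$g_jv=\alpha_jv+\beta_j\bar v$. The $G$-invariant form $\im(z_1\ol{z_2})$ takes
the value $|\alpha|^2-|\beta|^2$ at $\alpha v+\beta\bar v$, so
$|\alpha_j|>|\beta_j|$. With $\zeta=e^{-2i\theta}$ we have
\[
F_j(g\bk(\theta)g_j)=\zeta^{k/2}\,
\tilde f_j\big(g(\alpha_jv+\zeta\beta_j\bar v)\big),
\]
and the last factor is holomorphic in $\zeta$ on the closed unit disc. Also
$\ol{F_2(g\bk(\theta))}=\zeta^{-k/2}\ol{F_2(g)}$. So the integrand at
$g\bk(\theta)$ is $\zeta^{k/2}$ times a holomorphic function of $\zeta$. As
$k>0$, its average over $\theta$ is zero for every $g$.
\end{proof}

\section{Bounding $B^\pm_{M,H}$}

For integers $m>h\ge1$ put
\[
c(m,h):=\frac{a_1(m-h)\ol{a_2(m)}}{m^kh^{k/2}}.
\]
Let $\mathcal R^+$ be the set of integer triples $(m,h,r)$ with $m>h\ge r\ge1$,
and $\mathcal R^-$ the set of those with $m>h>r\ge1$. The letters $M,H$ run over
$1,2,4,8,\dots$. Fix a smooth $\rho\ge0$, supported in $[\frac12,2]$, with
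$\sum_M\rho(x/M)=1$ for $x\ge1$. For a smooth function $\psi$ on
$(0,\infty)^2\times\R$ define the finite sum
\[
B^\pm_{M,H}(\psi):=\mp\sum_{\mathcal R^\pm}c(m,h)\,a_3(r)\,
\rho\Big(\frac mM\Big)\rho\Big(\frac hH\Big)\psi(m,h,r).
\]
It vanishes unless $H<4M$. Let $\|\psi\|_{M,H}$ be the $C^{100}$ norm of
$\xi\mapsto\psi(M\xi_1,H\xi_2,H\xi_3)$ on the box $[\frac12,2]^2\times[-1,3]$.

\begin{proposition}\label{dyadic}
We have $B^\pm_{M,H}(\psi)\ll\|\psi\|_{M,H}\,M^{-1/2}(\log2M)^2$.
\end{proposition}

\begin{proof}
We may assume that $\|\psi\|_{M,H}=1$ and that $\eta:=H/M<4$. Fix a smooth
$\rho_0$, supported in $[-1,3]$ and equal to $1$ on $[0,2]$, and let
\[
\Omega(\xi):=\rho(\xi_1)\rho(\xi_2)\rho_0(\xi_3)\,\xi_1^{-k}\xi_2^{-k/2}\,
\psi(M\xi_1,H\xi_2,H\xi_3)\,e^{2\pi(2\xi_1-\eta\xi_2+\xi_3)}.
\]
By Fourier inversion,
\[
\Omega(\xi)=\int_{\R^3}\varphi(t)\,e(-\xi_1t_1-\xi_2t_2+\xi_3t_3)\,dt
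\]
for a Schwartz function $\varphi$ with
$\partial^\alpha\varphi(t)\ll_\alpha(1+|t|)^{-100}$. Since $\Omega$ vanishes
where $\xi_2=0$, we have $\int\varphi(t)\,dt_2=0$ for all $t_1,t_3$. Define
\begin{equation}\label{Phi}
\Phi(g):=\int_{\R^3}\varphi(t)\,F_1\big(g\nn(t_2)\ba(\eta)\big)\,
\ol{F_2\big(g\nn(t_2)\ba(\eta)\nn(t_1)\big)}\,F_3\big(g\nn(t_3)\big)\,dt.
\end{equation}

When $g=\nn(x)\ba(1/H)$, the arguments of $F_1,F_2,F_3$ are
\[
\nn\big(x+\tfrac{t_2}H\big)\ba\big(\tfrac1M\big),\qquad
\nn\big(x+\tfrac{t_2}H+\tfrac{t_1}M\big)\ba\big(\tfrac1M\big),\qquad
\nn\big(x+\tfrac{t_3}H\big)\ba\big(\tfrac1H\big).
\]
Insert \eqref{lift}, and call the three indices of summation $m-h$, $m$ and $r$.
The integral over $t$ is $\Omega(\frac mM,\frac hH,\frac rH)$, whose exponential
factor cancels those from \eqref{lift}. We get
\[
\Phi\big(\nn(x)\ba(\tfrac1H)\big)=\sum_{m>h\ge1}\ \sum_{r\ge1}c(m,h)\,a_3(r)\,
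\rho\Big(\frac mM\Big)\rho\Big(\frac hH\Big)\rho_0\Big(\frac rH\Big)
\psi(m,h,r)\,e((r-h)x).
\]
Since $\rho_0(r/H)=1$ when $1\le r\le h\le2H$, this shows that
\begin{equation}\label{Bhalf}
B^-_{M,H}(\psi)=\sum_{n<0}\Phi_n(1/H),\qquad
B^+_{M,H}(\psi)=-\sum_{n\le0}\Phi_n(1/H).
\end{equation}

The integral over $t_2$ in \eqref{Phi} is $F_3(g\nn(t_3))$ times the average
$W_{\varphi(t_1,\cdot,t_3),V}(g)$, with $y=\eta$ and
$V(g)=F_1(g)\ol{F_2(g\nn(t_1))}$. Apply Proposition \ref{avg} to this average
and \eqref{decay} to the $F_j$. The factor $\hgt(g)^{-2}$ from $F_3$ absorbs both
the $\hgt(g)^{1/2}$ of the proposition and the $\hgt(g)$ in our norms. So by the
product rule $\Phi\in\mathcal A$, and
\[
\|\Phi\|_{11}\ll\omega(\eta)\iint|\varphi(t_1,\cdot,t_3)|_{28}\,
(1+|t_1|)^{32}(1+|t_3|)^{26}\,dt_1\,dt_3\ll\omega(\eta).
\]
By Lemma \ref{orth}, $\Phi$ has mean zero. Proposition \ref{half} now bounds both
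sums in \eqref{Bhalf} by
\[
\ll\omega(H/M)\,\omega(1/H)\ll M^{-1/2}(\log2M)^2.\qedhere
\]
\end{proof}

\chapter{Assembling the Triple Sums}

\section{The Special Value of $T^\pm$}

In this chapter we sum Proposition \ref{dyadic} over $M$ and $H$, once to
continue $T^\pm$ and once to estimate $S^\pm(X)$. For matters of convergence we
use Hecke's bound $a_j(m)\ll m^{k/2}$, which gives $c(m,h)\ll h^{-k/2}$.

With the plus sign, the index $r=h+n$ exceeds $h$. We pass to the complementary
range by writing, for $t>0$,
\begin{equation}\label{theta}
\Theta_h(t):=\sum_{n\ge1}a_3(h+n)e^{-nt}
=e^{ht}f_3\Big(\frac{it}{2\pi}\Big)-\sum_{r\le h}a_3(r)e^{(h-r)t}.
\end{equation}
The relation $f_3(-1/z)=z^kf_3(z)$ gives
\begin{equation}\label{tiny}
f_3\Big(\frac{it}{2\pi}\Big)\ll t^{-k}e^{-4\pi^2/t}\qquad(0<t\le1).
\end{equation}

We move the point of interest to the origin by setting
\begin{equation}\label{shift}
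\mathcal T^\pm(s,u,w):=T^\pm(1-\tfrac k2+s,\ \tfrac k2+u,\ \tfrac12-\tfrac k2+w)
=\sum_{m>h\ge1}\frac{c(m,h)}{m^sh^u}\,Z_h^\pm(w),
\end{equation}
where $Z_h^\pm(w):=\sum_{n\ge1}a_3(h\pm n)n^{-w}$.

\begin{proposition}\label{cont}
The function $\mathcal T^\pm(s,u,w)$ continues holomorphically to the region
$\re s>5$, $\re u>-1$, $\re w>-1$. Its restriction $\mathcal T^\pm(s,u,0)$
continues holomorphically to the region $\re s>-\frac12$, $\re(s+u)>-\frac12$,
and its value at the origin is
\begin{equation}\label{const}
T^\pm(1-\tfrac k2,\tfrac k2,\tfrac12-\tfrac k2)=\sum_{M,H}B^\pm_{M,H}(1).
\end{equation}
\end{proposition}

\begin{proof}
Let $C_h=\sum_{r\le h}a_3(r)\ll h^{k/2+1}$. For $t\le1/h$, \eqref{theta} and
\eqref{tiny} give $\Theta_h(t)=-C_h+O(h^{k/2+2}t)$. For $t\ge1/h$, Hecke's bound
gives $\Theta_h(t)\ll h^{k/2+1}e^{-t}$. The Mellin transform of $\Theta_h$ is
$\Gamma(w)Z_h^+(w)$, so
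\[
Z_h^+(w)=-\frac{C_h\,h^{-w}}{\Gamma(w+1)}+\frac1{\Gamma(w)}
\left(\int_0^{1/h}(\Theta_h(t)+C_h)\,t^{w-1}\,dt
+\int_{1/h}^\infty\Theta_h(t)\,t^{w-1}\,dt\right).
\]
Thus $Z_h^+$ is holomorphic for $\re w>-1$, where it is $O(h^{k/2+2})$ locally
uniformly in $w$, and $Z_h^+(0)=-C_h$. The finite sum $Z_h^-$ trivially obeys the
same bound, and $Z_h^-(0)=C_{h-1}$. Hence the series in \eqref{shift} converges
locally uniformly in the first region, and there
\[
\mathcal T^\pm(s,u,0)=\mp\sum_{\mathcal R^\pm}\frac{c(m,h)\,a_3(r)}{m^sh^u}
=\sum_{M,H}B^\pm_{M,H}(m^{-s}h^{-u}),
\]
with absolute convergence. Each term on the right is entire in $(s,u)$. By
Proposition \ref{dyadic} it is
\[
\ll M^{-\frac12-\re s}H^{-\re u}(\log2M)^2,
\]
locally uniformly in $(s,u)$. As $1\le H<4M$, the sum over $M$ and $H$ converges
locally uniformly in the second region. Taking $s=u=0$ gives \eqref{const}.
\end{proof}

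\begin{remark}
An order of specialization has to be named, because the point in \eqref{const}
lies on the plane $2s_1+2s_2+s_3=\frac52-\frac k2$, which is listed as polar in
\cite{Hul}. The value used in \cite[\S5.3]{Hul} is obtained by fixing
$s_1=1-\frac k2$ and $s_3=\frac12-\frac k2$, and then continuing in $s_2$ to
$\frac k2$. By uniqueness of analytic continuation in the plane
$s_3=\frac12-\frac k2$, it is the value \eqref{const}.
\end{remark}

\section{The Limit As $X\to\infty$}

Let $X\ge2$. In $S^-(X)$ substitute $r=h-n$. In $S^+(X)$ apply \eqref{theta} with
$t=1/X$. By \eqref{tiny}, the first term of \eqref{theta} contributes
\[
f_3\Big(\frac i{2\pi X}\Big)\sum_{m>h\ge1}c(m,h)e^{-m/X}
\ll X^{k+2}e^{-4\pi^2X}\ll e^{-X}.
\]
Fix a smooth function $E$ on $\R$ with $E(x)=e^{-x}$ for $x\ge0$ and $E(x)=0$ for
$x\le-1$, and put
\[
\psi^+(m,h,r):=e^{-m/X}E\Big(\frac rX\Big),\qquad
\psi^-(m,h,r):=e^{-m/X}E\Big(\frac{2h-r}X\Big).
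\]
For either sign we then have, with absolute convergence,
\[
S^\pm(X)=\mp\sum_{\mathcal R^\pm}c(m,h)\,a_3(r)\,\psi^\pm(m,h,r)+O(e^{-X})
=\sum_{M,H}B^\pm_{M,H}(\psi^\pm)+O(e^{-X}).
\]

Let $H<4M$ and $\lambda=M/X$. Then
$\psi^\pm(M\xi_1,H\xi_2,H\xi_3)=e^{-\lambda\xi_1}E(\lambda\ell(\xi))$, where
$\ell$ is a linear form with bounded coefficients. For $\lambda\le1$ this gives
$\|\psi^\pm-1\|_{M,H}\ll\lambda$, and for $\lambda\ge1$ it gives
$\|\psi^\pm\|_{M,H}\ll\lambda^{100}e^{-\lambda/2}\ll1$. So in all cases
\[
\|\psi^\pm-1\|_{M,H}\ll\min(1,M/X).
\]
There are $O(\log2M)$ values of $H$ for each $M$. Subtracting \eqref{const} and
applying Proposition \ref{dyadic} to $\psi^\pm-1$, we obtain
\[
S^\pm(X)-T^\pm(1-\tfrac k2,\tfrac k2,\tfrac12-\tfrac k2)
\ll e^{-X}+\sum_M\min\Big(1,\frac MX\Big)\frac{(\log2M)^3}{M^{1/2}}
\ll\frac{(\log X)^3}{X^{1/2}}.
\]
This is the result announced in the introduction.

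\begin{theorem}\label{main}
Let $f_1,f_2,f_3$ be holomorphic cusp forms of even weight $k>0$ for $SL_2(\Z)$,
with normalized coefficients $A_i$. For either sign and all $X\ge2$,
\begin{multline*}
\sum_{m,h,n\ge1}
\frac{A_1(m-h)\ol{A_2(m)}A_3(h\pm n)(1-\frac hm)^{\frac k2}(1\pm\frac nh)^{\frac k2}}
{\sqrt{(m-h)\,m\,(h\pm n)}}\,e^{-\frac{m+h+n}{X}}\\
=T^\pm(1-\tfrac k2,\tfrac k2,\tfrac12-\tfrac k2)
+O_{f_1,f_2,f_3}\big(X^{-\frac12}(\log X)^3\big).
\end{multline*}
In particular the error is $O_{f_1,f_2,f_3,\varepsilon}(X^{-\frac12+\varepsilon})$
for every $\varepsilon>0$.
\end{theorem}

\end{document}
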